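\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\dd}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Optimal constant non-reversible perturbation for the speed of convergence to a log-concave measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the diffusions $\dd X_t=-(D+J)\na V(X_t)\dd t+\sqrt{2D}\,\dd B_t$ on $\R^N$, with constant matrices $D\geq0$ and $J=-J^T$, and $\Tr D\leq N$. For even $N$, we prove that the best rate of convergence that can be guaranteed under the assumption $\Hess V\geq S$ is exactly the geometric mean of the upper half of the spectrum of $S$. Unlike in the Gaussian case, at least $N/2$ Brownian motions are needed to get any uniform rate.
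\end{abstract}

\section{Introduction}

Let $V$ be a smooth potential on $\R^N$, $N\geq2$, and let $\mu\propto e^{-V}$ be its Gibbs measure. The simplest non-reversible samplers of $\mu$ are the diffusions
\begin{equation}\label{sde}
\dd X_t=-(D+J)\na V(X_t)\,\dd t+\sqrt{2D}\,\dd B_t,
\end{equation}
where $D$ is a constant positive semi-definite matrix and $J$ a constant antisymmetric one. They all preserve $\mu$, and they only require evaluations of $\na V$. To rule out a mere change of time, we impose $\Tr D\leq N$. How fast can \eqref{sde} be made?

For $V(x)=\frac12x^TSx$ the answer is known. When $D=\Id$, the best rate is the arithmetic mean of the eigenvalues of $S$ (Hwang, Hwang-Ma and Sheu \cite{HHS1}; Leli\`evre, Nier and Pavliotis \cite{LNP}). When $D$ is free, Guillin and Monmarch\'e \cite{GM} showed that it is the largest eigenvalue, and that it is reached with a single Brownian motion. Arnold and Signorello \cite{AS} then optimized the prefactor. It is asked in \cite[Section 4]{GM} whether the largest eigenvalue of $S$ can still be reached, with a divergence-free drift and a constant $D$, when one only assumes $\Hess V\geq S$.

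Much less is known beyond quadratic potentials. Adding $J$ never decreases the spectral gap \cite{HHS2}. The limit of a large drift is described by the eigenfunctions of the corresponding flow \cite{BHN,CKRZ,FHPS,Wei}, but for a general Hamiltonian flow $J\na V$ these cannot be computed. Recent work on the choice of $J$ draws on Gaussian or linearized models \cite{ADW,ZMSZ}. Rates of optimal order are known for the kinetic Langevin diffusion \cite{CLW,Lu}, where half of the variables are independent and Gaussian. To our knowledge, the best bound for \eqref{sde} valid whenever $\Hess V\geq S$ is still the reversible one, the harmonic mean of the eigenvalues of $S$. On the other hand, mixing or cellular drifts give arbitrarily large rates \cite{CFIN,FLLX}, so a finite optimum can only be expected in a restricted class such as \eqref{sde}.

We solve the problem for \eqref{sde} in even dimension. The main idea is to let $J$ act on $N/2$ planes with widely separated amplitudes. Averaging along the fastest Hamiltonian flow then replaces $V$ by its Schwarz symmetral in the first plane, which is again convex. The operation can therefore be iterated, although $J\na V$ is not integrable in general.

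Section 2 contains the statements and Section 3 the proofs. Section 4 gives an example and some open questions.

\subsubsection*{Notations}

Throughout, $S$ is positive definite with eigenvalues $\lambda_1\geq\dots\geq\lambda_N$, and $n=\lfloor N/2\rfloor$, $m=\lceil N/2\rceil$. We denote by $\mathcal I$ the set of pairs $(D,J)$ as above with $\Tr D\leq N$, and by $P_t$ and $L$ the semigroup and generator of \eqref{sde}. For a matrix $M$, $\rho(M)$ is the smallest real part of its eigenvalues, $\|M\|$ its operator norm and $M^*$ its conjugate transpose. The relative entropy is $\ent(\cdot|\mu)$. The space $C^\infty(\R^N)$ carries the topology of locally uniform convergence of all derivatives. Functions other than potentials may be complex valued.

\subsubsection*{Basic facts about the dynamics}

Under the change of variables $x=Gy$, the pair $(D,J)$ becomes $(G^{-1}DG^{-T},G^{-1}JG^{-T})$ and $S$ becomes $G^TSG$. If $V(x)=\frac12x^THx$, then $L$ preserves linear functions, so the rate of convergence in $L^2(\mu)$ is at most $\rho((D+J)H)$.

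If $D$ is invertible, $-L$ is the operator associated with the closed sectorial form $\int\na f\cdot(D+J)\na\bar g\,\dd\mu$ on $H^1(\mu)$. It is m-accretive on the space $L_0^2(\mu)$ of centered functions. By Wei's theorem \cite[Theorem 1.3]{Wei},
\begin{equation}\label{wei}
\|P_t\|_{L^2_0\to L^2_0}\leq e^{\pi/2-t\Psi},\qquad \Psi=\inf\{\|(L+is)f\|:\ s\in\R,\ f\in L^2_0\cap\mathrm{Dom}\,L,\ \|f\|=1\}.
\end{equation}

Suppose in addition that $\Hess V$ is bounded and at least $S$. Then $\mu$ satisfies a log-Sobolev inequality, so by Gross' argument the adjoint $P_{t_0}^*$ is a contraction from $L^{3/2}(\mu)$ to $L^2(\mu)$ for some $t_0$ (see \cite{BGL}; the term in $J$ does not contribute). Since the drift is Lipschitz, Wang's Harnack inequality $(P_1f(x))^2\leq e^{C|x-x'|^2}P_1(f^2)(x')$ holds \cite{Wang}. Integrating it in $x'$ over the unit ball against $\mu$ gives
\begin{equation}\label{harnack}
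\Big\|\frac{\dd(\delta_xP_1)}{\dd\mu}\Big\|^2_{L^2(\mu)}\leq e^{C(1+|x|^2)},\qquad\text{hence}\qquad \ent(\delta_xP_1|\mu)\leq C(1+|x|^2).
\end{equation}

\section{Main results}

Let $\mathcal V(S)$ be the set of smooth potentials whose Hessian is bounded and satisfies $\Hess V\geq S$. Let $r(V,D,J)$ be the supremum of the $r\geq 0$ for which there is $C$ such that
\begin{equation}\label{entdecay}
\ent(\nu P_t|\mu)\leq Ce^{-2rt}\ent(\nu|\mu)\qquad\text{for all $t\geq0$ and all laws }\nu.
\end{equation}
Set
\[\Gamma_k=\frac N{2k}(\lambda_1\cdots\lambda_k)^{1/k}.\]

\begin{thm}\label{T1}
If $N$ is even, then
\[\inf_{V\in\mathcal V(S)}\ \sup_{(D,J)\in\mathcal I}r(V,D,J)=(\lambda_1\lambda_2\cdots\lambda_{N/2})^{2/N}.\]
For any $N\geq2$, the left-hand side lies between $\Gamma_m$ and $\Gamma_n$.
\end{thm}

For even $N$, this rate compares as follows with the reversible rates (on the left) and with the optimal Gaussian rate (on the right):
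\[\lambda_N\ \leq\ \frac N{\Tr S^{-1}}\ \leq\ (\lambda_1\cdots\lambda_{N/2})^{2/N}\ \leq\ \lambda_1 .\]
The lower half of the spectrum, which limits the reversible dynamics, has no influence on it. Moreover, within the class \eqref{sde}, the answer to the question of \cite{GM} is positive if and only if $\lambda_1$ has multiplicity at least $N/2$.

In Theorem \ref{T1} the pair $(D,J)$ may depend on $V$. The same value is obtained in $L^2$ when one pair has to serve for a whole family of potentials. In that case the prefactor is universal and no upper bound on the Hessian is needed.

\begin{thm}\label{T2}
\begin{enumerate}
\item[(i)] Let $r<\Gamma_m$, and let $\mathcal K\subset C^\infty(\R^N)$ be a compact set of potentials with $\Hess V\geq S$. There is $(D,J)\in\mathcal I$, with $D$ invertible, such that for all $V\in\mathcal K$, $f\in L^2(\mu)$ and $t\geq0$,
\begin{equation}\label{vardecay}
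\var_\mu(P_tf)\leq e^{\pi}e^{-2rt}\var_\mu(f).
\end{equation}
\item[(ii)] Let $r>\Gamma_n$. There is $K$ such that, for every $(D,J)\in\mathcal I$, some symmetric matrix $H$ with $S\leq H\leq KS$ satisfies $\rho((D+J)H)<r$.
\end{enumerate}
\end{thm}

\textbf{Remarks:}
\begin{itemize}
\item Let $G_+$ be the geometric mean of $\lambda_1,\dots,\lambda_m$ and $G_-$ that of the other eigenvalues. If $D=\Id$ is imposed, as in \cite{HHS1,LNP}, the proofs give \eqref{entdecay} and \eqref{vardecay} for all $r<(G_++G_-)/2$. For even $N$ they also show that no rate above $G_+$ can be guaranteed.
\item The proofs also show that, for every $r>0$, there is $V\in\mathcal V(S)$ such that $r(V,D,J)\leq r$ for all $(D,J)\in\mathcal I$ with $D$ of rank less than $n$.
\item The matrix $D$ and the planes on which $J$ acts are explicit and depend only on $S$. The amplitudes of $J$ come from a compactness argument, and we give no bound on them.
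\end{itemize}

\section{Proofs}

Write $z_k=(x_{2k-1},x_{2k})$ for $k\leq n$, let $\na_k$ be the gradient in $z_k$, and set
\[A_k^W=\partial_{2k-1}W\,\partial_{2k}-\partial_{2k}W\,\partial_{2k-1}.\]
For $a\in(0,\infty)^n$, let $J_a$ be the block diagonal antisymmetric matrix such that $(J_a\na W)\cdot\na=\sum_ka_kA_k^W$. We say that a property holds \emph{for well separated $a$} if it holds for all large $a_n$, then all $a_{n-1}$ large enough depending on $a_n$, and so on down to $a_1$. Two such properties hold simultaneously for well separated $a$.

\begin{prop}\label{P}
Write $S=Q^TQ$ with $Q$ upper triangular, and call $p_i=Q_{ii}^2$ the pivots of $S$. Assume that $p_{2k-1}+p_{2k}\geq2r$ for $k\leq n$, and that $p_N\geq r$ if $N$ is odd. Let $0<r'<r$ and $(D,J)=(\Id,J_a)$.
\begin{enumerate}
\item[(a)] Let $\mathcal K$ be as in Theorem \ref{T2}. For well separated $a$, \eqref{vardecay} holds with rate $r'$ for all $V\in\mathcal K$.
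\item[(b)] Let $V\in\mathcal V(S)$. For well separated $a$, \eqref{entdecay} holds with rate $r'$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of the lower bounds in Theorems \ref{T1} and \ref{T2}]
Every positive definite matrix has an orthonormal basis in which all its pivots equal the geometric mean of its eigenvalues \cite{JHL}. Indeed, start with a unit vector on which the quadratic form takes this value, and repeat with the Schur complement.

Split $\R^N$ into the span of the first $m$ eigenvectors of $S$ and its orthogonal complement. Take $D$ equal to $d_+$ on the first space and $d_-$ on the second, where $d_+\geq d_->0$ and $md_++nd_-=N$. Choose a basis as above in each space, and interlace the two bases into an orthogonal matrix $O$, the first one occupying the odd positions. In the variables $x=D^{1/2}Oy$, the diffusion matrix is $\Id$ and the pivots are alternately $d_+G_+$ and $d_-G_-$. Proposition \ref{P} applies with $r=(d_+G_++d_-G_-)/2$, which tends to $\Gamma_m$ as $d_-\to0$.
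\end{proof}

\subsubsection*{Averaging and symmetrization}

Fix one of the planes, and write $x=(z,y)$, with $z$ in that plane and $y\in\R^{N-2}$. Let $A^W$ be the corresponding vector field. Let $W$ be smooth and convex, with Hessian in $z$ bounded below by a positive definite matrix, and let $z_*(y)$ be the minimizer of $W(\cdot,y)$.

Denote by $I(x)$ the area of $\{z':W(z',y)\leq W(z,y)\}$. Then $W(x)=h(I(x),y)$ for some function $h$, and $\omega:=\partial_Ih>0$. The Schwarz symmetral of $W$ is
\[W^*(z,y)=h(\pi|z|^2,y).\]
More generally, to a function $f(x)=F(I(x),y)$ we associate $f^*(z,y)=F(\pi|z|^2,y)$. Both $x\mapsto(I(x),y)$ and $x\mapsto(\pi|z|^2,y)$ send Lebesgue measure to Lebesgue measure. Hence, with $\mu_W=e^{-W}\dd x$, we have $\int f\dd\mu_W=\int f^*\dd\mu_{W^*}$.

The orbits of $A^W$ are the closed curves on which $I$ and $y$ are constant. By the coarea formula, $\dd\ell/|\na_zI|$ is a probability measure on each of them, where $\dd \ell$ is arc length. So the period is $1/\omega$. The corresponding average $\av\cdot$ is both the time average and the conditional expectation given $(I,y)$. Time divided by the period defines an angle $\theta\in\R/\mathbb Z$, and $(I,\theta,y)$ are smooth coordinates on $\{I>0\}$, with $\dd z=\dd I\dd\theta$ and $A^W=\omega\partial_\theta$.

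\begin{lem}\label{Lsym}
The functions $I$ and $W^*$ are smooth and depend continuously on $W$ in $C^\infty(\R^N)$. The function $W^*$ is convex. The map $W\mapsto W^*$ preserves order and commutes with adding a function of $y$. Moreover, if $\Delta_zW\geq2r$,
\begin{equation}\label{avg}
\av{\na_yI}=0,\qquad\av{|\na_zI|^2}\geq4\pi I,\qquad\av{|\na_zI|^2}\geq\frac{2rI}\omega .
\end{equation}
\end{lem}

\begin{proof}
Let $e_\vartheta=(\cos\vartheta,\sin\vartheta)$. By the implicit function theorem, the equation $W(z_*+Re_\vartheta,y)=W(z_*,y)+s^2$, with $R$ of the sign of $s$, has a solution $R(s,\vartheta,y)$ that is smooth for $s\in\R$. It satisfies $\partial_sR>0$ and $R(-s,\vartheta,y)=-R(s,\vartheta+\pi,y)$. So the area $\frac12\int R^2\dd\vartheta$ equals $\pi s^2\alpha(s,y)$, with $\alpha$ smooth, positive and even in $s$, and $s\mapsto s\sqrt\alpha$ is an odd diffeomorphism. A smooth even function is a smooth function of the square of its variable. This gives the smoothness of $I$ and $W^*$, and each of these operations is continuous in $W$.

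The epigraph of $W^*$ is the Schwarz symmetral of the epigraph of $W$, which is convex by the Brunn--Minkowski inequality. The next two assertions follow from the definition.

Let $F$ be smooth with compact support in $[0,\infty)\times\R^{N-2}$. The integrals over $\R^N$ of $\na_y[F(I(x),y)]$ and of $(\na_yF)(I(x),y)$ both vanish. Thus $\int\partial_IF\,\na_yI\,\dd x=0$. Since $\partial_IF$ is an arbitrary test function, $\av{\na_yI}=0$.

Finally, $\av{|\na_zI|^2}=\oint|\na_zI|\dd\ell$. By the Cauchy--Schwarz inequality this is at least the squared length of the orbit, hence at least $4\pi I$. By the divergence theorem it also equals $\omega^{-1}\int\Delta_zW$, the integral being taken over the enclosed region.
\end{proof}

In the large drift limit, the eigenfunctions of $A^W$ with non-zero eigenvalue matter as much as the first integrals. The next lemma deals with them.

\begin{lem}\label{Lfreq}
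Let $W$ be smooth and uniformly convex on $\R^2$, with $\partial_1^2W\geq p_1$ and $\partial_2^2W\geq p_2$. If $f\in H^1(\mu_W)$ satisfies $A^Wf=i\beta f$ with $\beta\in\R\setminus\{0\}$, then
\[\int|\na f|^2\dd\mu_W\geq\frac{p_1+p_2}2\int|f|^2\dd\mu_W.\]
\end{lem}

\begin{proof}
Write $A=A^W$. The Fourier coefficients $F_j(I)$ of $f$ in $\theta$ belong to $H^1_{loc}(0,\infty)$ and satisfy $(2\pi j\omega-\beta)F_j=0$. The open sets $\{F_j\neq0\}$ are therefore disjoint, and it is enough to prove the inequality on one connected component $(I_0,I_1)$. There, $f=F(I)e^{2\pi ij\theta}$ with $j\neq0$, and $\omega$ is constant.

We have $\liminf_{I\downarrow I_0}|F|=0$. This follows from continuity if $I_0>0$. If $I_0=0$, it follows from $|\beta f|\leq C\sqrt I|\na f|$ near the minimizer, which makes $|F|^2/I$ integrable at $0$. Hence $|F(I)|^2\leq\int_{I_0}^I|(|F|^2)'|$, and by Fubini's theorem
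\begin{equation}\label{fub}
\int_{I_0}^{I_1}|F|^2e^{-h}\dd I\leq\frac1\omega\int_{I_0}^{I_1}\big|(|F|^2)'\big|e^{-h}\dd I.
\end{equation}

For $u=I$ and for $u=\theta$, the function $Au$ is constant on this annulus. Differentiating gives $A\partial_1u=\partial_1\partial_2W\,\partial_1u-\partial_1^2W\,\partial_2u$. Since $\partial_1I\partial_2\theta-\partial_2I\partial_1\theta=1$, the vector $v=(\partial_1I,\partial_1\theta)$ satisfies
\[v_1Av_2-v_2Av_1=-\partial_1^2W<0.\]
So $v$ does not vanish and turns monotonically along each orbit. An orbit is a strictly convex curve, so $\partial_1I$ vanishes exactly twice on it. Thus $v$ makes exactly one turn per period.

Now $|\partial_1f|=|F'v_1+2\pi ijFv_2|=|\Lambda v|$, where $\Lambda$ is a real $2\times2$ matrix depending only on $I$, with $|\det\Lambda|=\pi|j|\,|(|F|^2)'|$. If $\det\Lambda\neq0$, then $\Lambda v$ also makes one turn, at angular speed $|\det\Lambda|\,\partial_1^2W/|\Lambda v|^2$. By Jensen's inequality,
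\[2\pi=\frac{|\det\Lambda|}\omega\av{\frac{\partial_1^2W}{|\partial_1f|^2}}\geq\frac{p_1|\det\Lambda|}{\omega\av{|\partial_1f|^2}} .\]
In all cases, $\av{|\partial_1f|^2}\geq p_1|(|F|^2)'|/(2\omega)$. The same bound holds for $\partial_2f$ with $p_2$, and \eqref{fub} concludes.
\end{proof}

\subsubsection*{Convergence in $L^2$}

We work under the assumptions of Proposition \ref{P}. Call a function \emph{$k$-radial} if it is invariant under rotations of each of $z_1,\dots,z_k$. Let $\mathcal K_0$ be $\mathcal K$, with the potentials normalized by $\int e^{-V}=1$. Let $\mathcal K_k$ be the set of symmetrals, in the plane $z_k$, of the elements of $\mathcal K_{k-1}$. Then $\mathcal K_k$ is compact, and every $W\in\mathcal K_k$ has the following properties:
\begin{enumerate}
\item[(K1)] $W$ is $k$-radial, and $z_l\cdot\na_lW>0$ when $l\leq k$ and $z_l\neq0$;
\item[(K2)] $W-\frac12\sum_{i>2k}(Qx)_i^2$ is convex;
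\item[(K3)] $W\geq c|x|^2-C$, with $c>0$ and $C$ depending only on $\mathcal K$.
\end{enumerate}
These follow by induction from Lemma \ref{Lsym}. For (K1), use $\na_yW^*=\av{\na_yW}$. For (K2), note that $(Qx)_i$ depends only on $x_i,\dots,x_N$. By (K2), if $k<n$, the Hessian of $W$ in $z_{k+1}$ is bounded below by a positive definite matrix with diagonal entries at least $p_{2k+1}$ and $p_{2k+2}$. So the next symmetrization is well defined, and Lemmas \ref{Lsym} and \ref{Lfreq} apply in that plane.

By convexity and (K3), $x\cdot\na W\geq W-W(0)\geq c|x|^2-C'$. Integration by parts gives $\int x\cdot\na W|f|^2\dd\mu_W=N\|f\|^2+2\Re\int\bar f\,x\cdot\na f\,\dd\mu_W$. Therefore, uniformly on $\mathcal K_k$,
\begin{equation}\label{tight}
\int|x|^2|f|^2\dd\mu_W\leq C\|f\|_{H^1(\mu_W)}^2 .
\end{equation}
For $W\in\mathcal K_k$ and $k$-radial $f$, define
\[\mathcal E_k^W(f)=r\sum_{l\leq k}\int\frac{|z_l\cdot\na_lf|^2}{z_l\cdot\na_lW}\dd\mu_W+\sum_{i>2k}\int|\partial_if|^2\dd\mu_W .\]

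The next lemma is an inequality of Brascamp--Lieb type for unconditional functions. The method goes back to \cite{CFM,Klartag}, and closely related inequalities appear in \cite{CR,CLR}.

\begin{lem}\label{Lpoinc}
If $W\in\mathcal K_n$ and $f\in H^1(\mu_W)$ is centered and $n$-radial, then $\mathcal E_n^W(f)\geq r\|f\|^2$.
\end{lem}

\begin{proof}
Let $\mathcal L=\Delta-\na W\cdot\na$ and $\kappa_l=z_l\cdot\na_lW/|z_l|^2$. Let $u\in C_c^\infty$ be $n$-radial. For $i\in\{2l-1,2l\}$ we have $\partial_iu=x_iw$ with $w$ smooth, and $\partial_iW=\kappa_lx_i$. Integrating by parts,
\[\int|\partial_i^2u|^2\dd\mu_W=\int x_i^2|\partial_iw|^2\dd\mu_W+\int\kappa_l|\partial_iu|^2\dd\mu_W.\]
Bochner's formula $\|\mathcal Lu\|^2=\int\big(\sum_{i,j}|\partial_i\partial_ju|^2+\Hess W(\na u,\na\bar u)\big)\dd\mu_W$ and (K2) then give
\[\|\mathcal Lu\|^2\geq\sum_{l\leq n}\int\kappa_l|\na_lu|^2\dd\mu_W+r\sum_{i>2n}\int|\partial_iu|^2\dd\mu_W .\]
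By the Cauchy--Schwarz inequality, $|\int f\mathcal Lu\,\dd\mu_W|^2=|\int\na f\cdot\na u\,\dd\mu_W|^2\leq r^{-1}\mathcal E_n^W(f)\|\mathcal Lu\|^2$. The space $\mathcal L(C_c^\infty)$ is dense in $L_0^2(\mu_W)$ \cite{CFM}. After averaging over rotations, we may thus let $\mathcal Lu$ tend to $\bar f$.
\end{proof}

Given a function $b:(0,\infty)\to(0,\infty)$, call $(a_{k+1},\dots,a_n)$ \emph{$(k,b)$-slow} if there are $W\in\mathcal K_k$, $s\in\R$ and a centered $k$-radial $f\in H^1(\mu_W)$ such that
\begin{equation}\label{slow1}
\|f\|=1,\qquad\|\na f\|^2\leq r',\qquad\mathcal E_k^W(f)\leq r',
\end{equation}
and, for all $R>0$ and all smooth $k$-radial $\varphi$ supported in the ball $B_R$,
\begin{equation}\label{slow2}
\Big|\int f\Big(\sum_{l>k}a_lA_l^W\varphi+is\varphi\Big)\dd\mu_W\Big|\leq b(R)\|\varphi\|_{C^1}.
\end{equation}

\begin{lem}\label{Lstep}
Let $k<n$. For every $b$ there is $b'$ with the following property. If $(a_{k+1},\dots,a_n)$ is $(k,b)$-slow for arbitrarily large values of $a_{k+1}$, the other entries being fixed, then $(a_{k+2},\dots,a_n)$ is $(k+1,b')$-slow.
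\end{lem}

\begin{proof}
Let $(W_j,s_j,f_j)$ correspond to values $a_{k+1}=\alpha_j\to\infty$. Along a subsequence, $W_j\to W\in\mathcal K_k$, and $f_j\to f$ weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$. By \eqref{tight}, $f$ is centered and has norm $1$. By lower semi-continuity, it satisfies \eqref{slow1}.

Taking in \eqref{slow2} a function $\varphi$ with $\int f\varphi\,\dd\mu_W\neq0$ shows that $s_j/\alpha_j$ is bounded. We may assume that it converges to some $\beta$. Dividing \eqref{slow2} by $\alpha_j$, we get $\int f(A_{k+1}^W+i\beta)\varphi\,\dd\mu_W=0$ for $k$-radial $\varphi$, hence for all $\varphi$ by averaging over rotations. Thus $A_{k+1}^Wf=i\beta f$. If $\beta\neq0$, Lemma \ref{Lfreq}, applied on almost every plane parallel to $z_{k+1}$, gives $\|\na f\|^2\geq r$, a contradiction. So $\beta=0$, and $f=F(I,y)$ in the notation of the plane $z=z_{k+1}$. We check the required properties for $(W^*,f^*)$.

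On $\{I>0\}$ we have $\na_zf=\partial_IF\,\na_zI$ and $\na_yf=\na_yF+\partial_IF\,\na_yI$. Also $z\cdot\na_zf^*=2I\partial_IF$ and $z\cdot\na_zW^*=2I\omega$. Hence \eqref{avg} gives
\[\av{\na_yf}=\na_yf^*,\qquad\av{|\na_zf|^2}\geq|\na_zf^*|^2,\qquad\av{|\na_zf|^2}\geq r\frac{|z\cdot\na_zf^*|^2}{z\cdot\na_zW^*}.\]
For $l\leq k$, the Cauchy--Schwarz inequality gives
\[\av{\frac{|z_l\cdot\na_lf|^2}{z_l\cdot\na_lW}}\geq\frac{|\av{z_l\cdot\na_lf}|^2}{\av{z_l\cdot\na_lW}}=\frac{|z_l\cdot\na_lf^*|^2}{z_l\cdot\na_lW^*}.\]
The set $\{z=0\}$ has codimension two, so it is removable for $H^1$. Therefore $f^*\in H^1(\mu_{W^*})$, and $f^*$ satisfies \eqref{slow1} at level $k+1$.

Now let $\varphi^*(z,y)=\Phi(\pi|z|^2,y)$ be smooth, $(k+1)$-radial and supported in $B_R$. Set $\varphi_j=\Phi(I_j,y)$, where $I_j$ is the area function of $W_j$. Then $A_{k+1}^{W_j}\varphi_j=0$, and $\varphi_j\to\varphi=\Phi(I,y)$ in $C^1$. By (K3), the $\varphi_j$ are supported in a ball $B_{R'}$. Moreover $\|\varphi_j\|_{C^1}\leq C_R\|\varphi^*\|_{C^1}$, because the square root of a non-negative $C^2$ function is locally Lipschitz. Here $R'$ and $C_R$ depend only on $R$ and $\mathcal K$.

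With $\varphi_j$ as test function, $\alpha_j$ disappears from \eqref{slow2}. Choosing $\varphi^*$ with $\int f^*\varphi^*\dd\mu_{W^*}\neq0$ shows that $s_j$ is bounded, so we may assume $s_j\to s$ and pass to the limit. For $l>k+1$, expand $A_l^W\varphi$ using $\na_lW=\na_lh+\omega\na_lI$ and $\na_l\varphi=\na_l\Phi+\partial_I\Phi\,\na_lI$. The term quadratic in $\na_lI$ vanishes by antisymmetry, and the linear terms have average zero by \eqref{avg}. Thus $\av{A_l^W\varphi}=A_l^{W^*}\varphi^*$. This gives \eqref{slow2} at level $k+1$, with $b'(R)=C_Rb(R')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}(a)]
Set $b_0=r'+\sqrt{r'}$ and $b_{k+1}=b_k'$. By Lemma \ref{Lpoinc}, the empty tuple is not $(n,b_n)$-slow. Applying Lemma \ref{Lstep} for $k=n-1,\dots,0$, we see that a well separated $a$ is not $(0,b_0)$-slow.

Suppose that $\Psi<r'$ in \eqref{wei} for some $V\in\mathcal K$, and take $f$ and $s$ with $\|f\|=1$ and $\|(L+is)f\|<r'$. Then $\|\na f\|^2=-\Re\int\bar f(L+is)f\,\dd\mu<r'$. Testing $(L+is)f$ against $\varphi$ gives \eqref{slow2} with $k=0$ and $b=b_0$, a contradiction. So $\Psi\geq r'$, and \eqref{wei} concludes.
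\end{proof}

\subsubsection*{Convergence in entropy}

The entropy also depends on how fast the process comes back from far away, where the noise is negligible.

\begin{lem}\label{Lflow}
Under the assumptions of Proposition \ref{P}, let $V\in\mathcal V(S)$ be minimal at $0$. For well separated $a$, there is $C$ such that the solutions of $\dot x=-(\Id+J_a)\na V(x)$ satisfy $|x_t|\leq Ce^{-r't}|x_0|$.
\end{lem}

\begin{proof}
Let $K$ be an upper bound on $\Hess V$, and let $\lambda=\lambda_N$. Let $\mathcal C_k$ be the class of smooth functions $W$ of $(x_{2k+1},\dots,x_N)$ that are minimal at $0$ and satisfy (K2) and $\Hess W\leq K$. These functions satisfy $\Hess W\geq\lambda$. We prove the estimate for every $r'<r$, uniformly on $\mathcal C_k$, by downward induction on $k$. The case $k=n$ is trivial.

Let $W\in\mathcal C_k$. Write $x=(z,y)$ with $z=z_{k+1}$, and set $\alpha=a_{k+1}$. Let $J'$ be the block of $J_a$ acting on $y$. The function $\widetilde W(y)=\min_zW(z,y)$ belongs to $\mathcal C_{k+1}$. Fix $r''\in(r',r)$, and fix $J'$ such that the induction hypothesis holds with rate $r''$ and constant $C_1$. Let $w=z-z_*(y)$. The map $z_*$ is $K/\lambda$-Lipschitz, $z_*(0)=0$, and $\pi\lambda|w|^2/K\leq I\leq\pi K|w|^2/\lambda$.

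We claim that, for all $T,\varepsilon>0$ and all large $\alpha$, uniformly on $\mathcal C_k$,
\begin{equation}\label{wbound}
|w_t|\leq\frac K\lambda e^{-rt}|w_0|+\varepsilon|x_0|,\qquad 0\leq t\leq T.
\end{equation}
The class is invariant under $W\mapsto R^{-2}W(R\,\cdot)$, so we may assume $|x_0|=1$. Since $W(x_t)$ is non-increasing, $x_t$ stays in a fixed ball. We have $\frac{\dd}{\dd t}I(x_t)=q(x_t)$, where
\[q=-\omega|\na I|^2-\na_yI\cdot(\Id+J')\na_yh\]
does not depend on $\alpha$. By \eqref{avg}, $\av q\leq-2rI$.

Next, $\na I=\omega^{-1}(\na W-(0,\av{\na_yW}))$. In polar coordinates $(R,\vartheta)$ centered at $z_*(y)$, the time element on an orbit is $R\,\dd\vartheta/\partial_RW$, and $\lambda R\leq\partial_RW\leq KR$. It follows that $\lambda\leq2\pi\omega\leq K$. It also follows that, in our ball, $q$ is bounded, and Lipschitz on $\{I\geq\eta/2\}$ for each $\eta>0$, uniformly on $\mathcal C_k$.

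Suppose $I(x_t)\geq\eta$, and let $\tau=1/(\alpha\omega(x_t))$. By Gronwall's lemma, during a time $\tau$ the solution stays within $O(1/\alpha)$ of the periodic solution of the fast flow started at $x_t$. Hence
\[I(x_{t+\tau})\leq(1-2r\tau)I(x_t)+O(\alpha^{-2}).\]
Iterate this from the last time at which $I\leq\eta$, or from time $0$ if there is none. We get $I(x_t)\leq e^{-2rt}I(x_0)+\eta+O(1/\alpha)$ on $[0,T]$, which proves \eqref{wbound}.

Now $\dot y=-(\Id+J')\na\widetilde W(y)+O(|w|)$. By Gronwall's lemma and \eqref{wbound},
\[|y_T|\leq C_1e^{-r''T}|y_0|+C_T(|w_0|+\varepsilon|x_0|),\]
with $C_T$ independent of $\alpha$. Fix $T$ such that $C_1e^{-r''T}$ and $(K/\lambda)e^{-rT}$ are both at most $e^{-r'T}/4$. Set $\Xi(x)=|y|+4C_Te^{r'T}|w|$, which is comparable to $|x|$. For small $\varepsilon$ we obtain $\Xi(x_T)\leq e^{-r'T}\Xi(x_0)$, and it remains to iterate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}(b)]
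Assume that $V$ is minimal at $0$. Fix $r''\in(r',r)$, and choose $a$ such that part (a) and Lemma \ref{Lflow} hold with rate $r''$. Let $U(x)=1+|x|^2$.

\emph{Dirac initial conditions.} The drift is Lipschitz, so comparison with the deterministic flow gives $(\mathbb E_x|X_T|^2)^{1/2}\leq Ce^{-r''T}|x|+C_T$. Hence there are $T$ and $R$ such that $P_TU\leq e^{-2r'T}U$ outside $B_R$. Let $\sigma$ be the first time in $T\mathbb N$ at which $X$ is in $B_R$. Then $e^{2r'(t\wedge\sigma)}U(X_{t\wedge\sigma})$, $t\in T\mathbb N$, is a supermartingale. By the Markov property and convexity, for $t\in T\mathbb N$,
\[\ent(\delta_xP_{t+1}|\mu)\leq\mathbb E_x\,\ent(\delta_{X_{t\wedge\sigma}}P_{1+t-t\wedge\sigma}|\mu)\leq C\,\mathbb E_x\big[e^{-2r'(t-t\wedge\sigma)}U(X_{t\wedge\sigma})\big].\]
On $\{\sigma>t\}$ we used \eqref{harnack}. On $\{\sigma\leq t\}$ we bounded the entropy by the variance of the density, and used \eqref{harnack} and part (a). Since the entropy is non-increasing in time,
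\begin{equation}\label{dirac}
\ent(\delta_xP_t|\mu)\leq Ce^{-2r't}U(x),\qquad t\geq1.
\end{equation}

\emph{General initial conditions.} Let $\nu=g\mu$ and $\mathcal H=\ent(\nu|\mu)=\int\phi(g)\dd\mu<\infty$, where $\phi(u)=u\ln u-u+1$. Let $\psi=3e^{c|x|^2}$, with $c>0$ so small that $\psi^3\in L^1(\mu)$. Set $E=\{g>\psi\}$ and $g_1=g\mathbf 1_{E^c}$. On $E$ we have $Ug\leq C\phi(g)$, and outside $E$ we have $(g-1)^2\leq2\psi\phi(g)$. With H\"older's inequality, this gives
\[\int_EU\dd\nu\leq C\mathcal H,\qquad\|g_1-1\|_{L^{3/2}(\mu)}^2\leq C\int\frac{(g_1-1)^2}\psi\dd\mu\leq C\mathcal H.\]
If $\nu(E)>1/2$, then $\mathcal H$ is bounded below by a positive constant. So $\int U\dd\nu\leq C\mathcal H$, and \eqref{dirac} concludes by convexity. Otherwise, convexity gives
\[\ent(\nu P_t|\mu)\leq2\var_\mu(P_t^*g_1)+\int_E\ent(\delta_xP_t|\mu)\,\nu(\dd x).\]
For $t\geq\max(t_0,1)$, both terms are at most $Ce^{-2r't}\mathcal H$: the first by hypercontractivity and part (a), the second by \eqref{dirac}. For smaller $t$, use that the entropy is non-increasing.
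\end{proof}

\subsubsection*{Optimality}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Let $M=S^{1/2}(D+J)S^{1/2}$, with symmetric and antisymmetric parts $\widetilde D$ and $\widetilde J$. Fix $\varepsilon\in(0,1)$, and set $r_\varepsilon=r(1-\varepsilon)^2/(1+\varepsilon)$. We will choose $\delta\leq\varepsilon$ and $K$, depending only on $r$, $\varepsilon$ and $S$. Assume that
\begin{equation}\label{robust}
\rho(MH)\geq r\qquad\text{for all symmetric $H$ with }\Id\leq H\leq K\,\Id.
\end{equation}
We show that $r_\varepsilon\leq(1+\delta\Tr S^{-1}/N)\Gamma_n$. For small $\varepsilon$ this contradicts $r>\Gamma_n$, which proves the statement.

\emph{Step 1: a condition on planes.} Let $M_\delta=M+\delta\Id$ and $D_\delta=\widetilde D+\delta\Id$. Given a plane with orthonormal basis $\iota\in\R^{N\times2}$, set $Y_\delta=M_\delta\iota(\iota^TM_\delta\iota)^{-1}$ and $\Pi_\delta=Y_\delta\iota^T$. We claim that
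\begin{equation}\label{plane}
\Tr(\Pi_\delta D_\delta\Pi_\delta^T)\geq2r_\varepsilon .
\end{equation}
In a Schur triangular form of $M$, the diagonal entries have modulus at least $r$, by \eqref{robust} with $H=\Id$. The strictly triangular part has Frobenius norm at most $\sqrt2\Tr\widetilde D\leq\sqrt2N\lambda_1$. So $\|M^{-1}\|\leq C_0$, where $C_0$ depends only on $r$ and $S$. Choose $\delta\leq\varepsilon$ with $C_0\sqrt{2r\delta}\leq\varepsilon$.

Suppose that \eqref{plane} fails. Then $\delta\|Y_\delta\|^2\leq2r$. Since $Y_\delta-\iota=(\Id-\iota\iota^T)Y_\delta$, the matrix $\Theta=\delta(Y_\delta-\iota)\iota^TM^{-1}$ satisfies $\|\Theta\|\leq\varepsilon$. Moreover $\iota^T\Theta=0$ and $(\Id-\Theta)M\iota=Y_\delta\,\iota^TM\iota$. Hence $Y=(\Id-\Theta)^{-1}Y_\delta$ satisfies $\iota^TY=\Id_2$ and $M\iota=Y\iota^TM\iota$. The projection $\Pi=Y\iota^T$ has norm at most $(1-\varepsilon)^{-1}\sqrt{2r/\delta}$. Therefore
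\[H=(1+\varepsilon)\Pi^T\Pi+(1+\varepsilon^{-1})(\Id-\Pi)^T(\Id-\Pi)\]
satisfies $\Id\leq H\leq K\,\Id$ for a suitable $K=K(r,\varepsilon,\delta)$. Since $MHY=(1+\varepsilon)Y(\iota^TM\iota)Y^TY$, the range of $Y$ is invariant under $MH$. Taking the trace of $MH$ on this plane and using \eqref{robust},
\[2r\leq(1+\varepsilon)\Tr(\Pi\widetilde D\Pi^T)\leq\frac{1+\varepsilon}{(1-\varepsilon)^2}\Tr(\Pi_\delta D_\delta\Pi_\delta^T)<2r .\]
This contradiction proves \eqref{plane}.

\emph{Step 2: a determinant inequality.} By the normal form of antisymmetric matrices, there are $U\in\mathbb C^{N\times n}$ and a diagonal matrix $\Omega\geq0$ with
\[U^*U=\Id,\qquad U^TU=0,\qquad D_\delta^{-1/2}\widetilde JD_\delta^{-1/2}U=iU\Omega.\]
Let $X=U^*D_\delta U/r_\varepsilon$. We claim that $\det X\geq1$.

For $u\in\mathbb C^n\setminus\{0\}$, set $\eta=D_\delta^{-1/2}Uu$ and $\zeta=(\Id+i\Omega)u$. Apply \eqref{plane} to the plane spanned by $\Re\eta$ and $\Im\eta$. In the complex basis $B=(\eta,\bar\eta)$,
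\[\Pi_\delta=M_\delta B(B^*M_\delta B)^{-1}B^*,\qquad B^*M_\delta B=\mathrm{diag}(u^*\zeta,\overline{u^*\zeta}),\qquad B^*D_\delta B=|u|^2\Id_2,\]
and $M_\delta\eta=D_\delta^{1/2}U\zeta$. So \eqref{plane} reads $|u|^2\zeta^*X\zeta\geq|u^*\zeta|^2$. For every $s\in\R$ we deduce
\[\zeta^*X\zeta\geq|\zeta|^2-|\zeta-(1+is)u|^2=|\zeta|^2-|(\Omega-s)u|^2 .\]
In other words, with $\Sigma=(\Id+\Omega^2)^{-1/2}$, the matrix $X-\Id+(\Omega-s)^2\Sigma^2$ is positive semi-definite for all real $s$.

By the matrix Fej\'er--Riesz theorem \cite{RR}, a quadratic matrix polynomial which is positive semi-definite on $\R$ can be written $(B_0-sB_1)^*(B_0-sB_1)$, with square matrices $B_0,B_1$. After multiplying by a unitary matrix, we may take $B_1=\Sigma$. The terms of order one show that $Z=\Sigma B_0-\Omega\Sigma^2$ is skew-Hermitian. The constant terms then give
\[X=(\Id+\Omega Z)^*(\Id+\Omega Z)+Z^*Z.\]
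The eigenvalues of $\Omega Z$ are those of $\Omega^{1/2}Z\Omega^{1/2}$, so they are purely imaginary. Hence $\det X\geq|\det(\Id+\Omega Z)|^2\geq1$, that is,
\begin{equation}\label{det}
r_\varepsilon^n\leq\det(U^*D_\delta U).
\end{equation}

\emph{Step 3: the trace constraint.} Write $D_\delta=O\,\mathrm{diag}(d_i)O^T$ and $S^{1/2}O=O'R$, with $O,O'$ orthogonal and $R$ upper triangular. Set $\gamma_i=d_i/R_{ii}^2$. Since $D_\delta=S^{1/2}(D+\delta S^{-1})S^{1/2}$,
\[\sum_i\gamma_i\leq\Tr\big(R^{-T}\mathrm{diag}(d_i)R^{-1}\big)=\Tr(D+\delta S^{-1})\leq N+\delta\Tr S^{-1}.\]
The singular values of $R$ are the $\sqrt{\lambda_i}$. By Weyl's inequality, any product of $n$ of the $R_{ii}^2$ is at most $\lambda_1\cdots\lambda_n$. Let $U_1=O^TU$. The matrix $2\Re(U_1U_1^*)$ is an orthogonal projection, so each row of $U_1$ has squared norm at most $1/2$. The Cauchy--Binet formula and the arithmetic-geometric mean inequality give
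\[\det(U^*D_\delta U)\leq\lambda_1\cdots\lambda_n\det\big(U_1^*\mathrm{diag}(\gamma_i)U_1\big)\leq\lambda_1\cdots\lambda_n\Big(\frac{N+\delta\Tr S^{-1}}{2n}\Big)^n.\]
Together with \eqref{det}, this concludes the proof.
\end{proof}

The right-hand side of \eqref{det} is also at most the product of the $n$ largest eigenvalues of $D_\delta$. As $\delta\to0$, this product tends to $\lambda_1\cdots\lambda_n$ if $D=\Id$, and uniformly to $0$ if $D$ has rank less than $n$. With the next proof, this gives the upper bounds stated in the Remarks.

\begin{proof}[Proof of the upper bound in Theorem \ref{T1}]
Let $r>\Gamma_n$, let $K$ be given by Theorem \ref{T2}(ii), and let $\eta>0$. We construct a potential which looks, at suitable large scales, like any given quadratic form in the compact convex set
\[\mathcal Q=\{H=H^T:\ (1+\eta)S\leq H\leq(1+\eta)KS\}.\]
Choose a smooth path $H:[0,\infty)\to\mathcal Q$ which has every element of $\mathcal Q$ as a limit point at infinity, and whose first two derivatives are uniformly small and tend to $0$. Set
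\[V(x)=\tfrac12x^TH\big(\ln(1+|x|^2)\big)x.\]
Then $\Hess V=H+O(\|H'\|+\|H''\|)$, so that $V\in\mathcal V(S)$. For every $H_\infty\in\mathcal Q$ there is a sequence $R_j\to\infty$ such that $R_j^{-1}\na V(R_jx)\to H_\infty x$ locally uniformly.

Suppose that \eqref{entdecay} holds for $V$ and some $(D,J)\in\mathcal I$, with a rate $r_1$. Take $\nu_j=\mathcal N(R_jx,\Id)$ with $|x|=1$, so that $\ent(\nu_j|\mu)\leq CR_j^2$. By Gronwall's lemma, $X_t/R_j$ converges in probability to $e^{-t(D+J)H_\infty}x$. For small $c>0$, the entropy inequality gives
\[c\,\mathbb E|X_t|^2\leq\ent(\nu_jP_t|\mu)+\ln\int e^{c|x'|^2}\mu(\dd x').\]
Dividing by $R_j^2$ and using Fatou's lemma, we get $\|e^{-t(D+J)H_\infty}\|\leq Ce^{-r_1t}$ for all $t$. Thus $\rho((D+J)H_\infty)\geq r_1$ for all $H_\infty\in\mathcal Q$. By the choice of $K$, this forces $r_1<(1+\eta)r$. Since $r>\Gamma_n$ and $\eta>0$ are arbitrary, the proof is complete.
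\end{proof}

\section{Illustration}

Take $N=4$ and $S=\mathrm{diag}(1,\varepsilon,\varepsilon,\varepsilon)$, with $\varepsilon$ small. The reversible dynamics guarantee a rate of order $\varepsilon$. For the Gaussian measure with precision matrix $S$, the dynamics of \cite{GM} has rate $1$. By Theorem \ref{T1}, the optimal rate under the assumption $\Hess V\geq S$ is $\sqrt\varepsilon$.

To approach it, let $(u,v)$ be an orthonormal basis of the span of $e_1,e_2$ such that $u^TSu=\sqrt\varepsilon$, that is, $(u\cdot e_1)^2=\sqrt\varepsilon/(1+\sqrt\varepsilon)$. Then take
\[D=\mathrm{diag}(2-d,2-d,d,d),\qquad J=a_1(e_3u^T-ue_3^T)+a_2(e_4v^T-ve_4^T),\]
with $d$ small and then $a_1\gg a_2\gg1$. The two noisy directions play the part of the velocities of a kinetic diffusion, although they are neither Gaussian nor independent of the other variables. The fast plane sees the curvature $u^TSu$, and the slow plane sees its Schur complement. The product of these two numbers is $\varepsilon$ for every choice of $u$, which explains why a geometric mean appears.

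Several questions remain open. In odd dimension we only obtain the bounds $\Gamma_m$ and $\Gamma_n$. We do not know whether the optimal rate can be approached with a degenerate $D$ of rank exactly $N/2$. For numerical purposes, the main problem is to find how large the amplitudes $a_k$ need to be, since they determine the step size of a discretization.

\end{document}
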